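\documentclass[abstract=true, DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\SS}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\B}{\mathrm B}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\LL}{\mathcal L}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
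\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ev}{ev}

\title{The Becker--Gottlieb transfer is not functorial: A universal example over every finite base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every finitely dominated space $B$ and every generalized cohomology theory, we determine which classes on $B$ arise as the difference between the Becker--Gottlieb transfer of a composite $f \circ g$ and the composite of the two transfers. The only restrictions are explicit conditions on $\pi_0$ and $\pi_1$. All of these classes come from a single pair, in which $f$ has trivial transfer and $g$ is a three-sheeted covering. When $B$ is simply connected, the transfer of this composite is split injective on the reduced suspension spectrum of $B$.

It follows that functoriality fails in every non-zero cohomology theory, and over every connected finite complex that is not acyclic. In the appendix, we show that two sheets do not suffice.
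\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fibration $f \colon Y \to B$ with finitely dominated fibers comes with a map of suspension spectra $f^! \colon \SS[B] \to \SS[Y]$, its \emph{Becker--Gottlieb transfer} \cite{BG76,Cla}. Given a second such fibration $g \colon X \to Y$, we call
\[ \delta(f,g) := (f \circ g)^! - g^! \circ f^! \colon \SS[B] \longrightarrow \SS[X] \]
the \emph{defect} of the pair. Results of Dwyer--Weiss--Williams \cite{DWW} and Lind--Malkiewich \cite{LM} imply that it vanishes when $f$ is a bundle of compact manifolds, and Klein--Malkiewich--Ramzi \cite{KMR} proved that it is always zero on $\pi_0$.

Two recent papers show that the defect can be non-zero. Naef--Stoll \cite{NS} detect it on rational cohomology, for a pair over $S^{n+1}$ in which $n \ge 4$ is even and $g$ is a circle bundle (they note that $n = 2$ is also possible). Lehner--Malkiewich--Naef \cite{LMN} detect it by an element of order two in $\pi_1$, for a pair over $S^1$ in which $g$ is a three-sheeted covering.

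In this paper, we find all values that defects take in cohomology. Call a map of spectra $\phi \colon \SS[B] \to R$ \emph{admissible} if
\begin{itemize}
\item $\pi_0(\phi)$ is zero,
\item $\pi_1(\phi)$ vanishes on the torsion subgroup of $\pi_1 \SS[B]$, and
\item the image of $\pi_1(\phi)$ lies in $\{ 4z \mid z \in \pi_1 R,\ 8z = 0 \}$.
\end{itemize}
This property is preserved by composition with any map $R \to R'$.

\begin{introtheorem}[see Proposition~\ref{prop:admissible} and Theorem~\ref{thm:main}] \label{intro:main}
Let $B$ be a space.
\begin{enumerate}
\item[(a)] The defect of any two maps $X \to Y \to B$ with finitely dominated fibers is admissible.
\item[(b)] If $B$ is finitely dominated, then there exist a fibration $f \colon Y \to B$ whose fibers are equivalent to finite connected complexes, and a three-sheeted covering $g \colon X \to Y$, such that $f^! \simeq 0$ and every admissible map from $\SS[B]$ to any spectrum factors through $(f \circ g)^!$.
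\end{enumerate}
\end{introtheorem}

Thus, for $B$ finitely dominated, a class in $R^0(B)$ has the form $\delta(f,g)^*(x)$ for some $f$, $g$, and $x \in R^0(X)$ if and only if it is admissible.

\begin{introcorollary} \label{intro:cor}
Let $B$ be connected and finitely dominated, and let $f$ and $g$ be as in Theorem~\ref{intro:main}(b), so that $g^! \circ f^! \simeq 0$.
\begin{enumerate}
\item[(a)] If $H_1(B;\ZZ) = 0$, then $(f \circ g)^!$ is split injective on the summand $\Sigma^\infty B$ of $\SS[B]$. In particular, one pair over $S^2$ violates functoriality in every non-zero homology and cohomology theory.
\item[(b)] The map $H^n(X;\Pi) \to H^n(B;\Pi)$ induced by $(f \circ g)^!$ is surjective for all $n \ge 2$ and all abelian groups $\Pi$. All defects over $B$ vanish on rational cohomology if and only if $H^n(B;\QQ) = 0$ for all $n \ge 2$.
\item[(c)] All defects over $B$ are null-homotopic if and only if $B$ is acyclic.
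\end{enumerate}
\end{introcorollary}

The main theorem of \cite{NS} follows by applying (b) to a sphere, and that of \cite{LMN} by applying (c) to the circle.

\subsection*{The proof}

Following Raptis \cite{Rap} and Lehner--Malkiewich--Naef \cite{LMN}, we use a theorem of Lind--Malkiewich \cite{LM} to express the defect in Waldhausen's $A$-theory. Constructing $f$ then amounts to constructing a family, parametrized by $B$, of finite modules over a spherical group ring.

Suppose that $R$ is $1$-connected, and regard $\phi$ as a map $B \to W := \Omega^\infty R$. It defines a family of free $\SS[\Omega W]$-modules of rank one. We would like to tensor this family with a projective module over the symmetric group $\Sym_3$ whose $\Sym_3$-coinvariants vanish and whose $\Sym_2$-coinvariants have rank one. The result would be invisible to $f^!$, but would reproduce $\phi$ on the associated three-sheeted covering. Such a projective module only exists after inverting $\ell = 2$ or $\ell = 3$. We clear the denominators using the power maps of $W$, an idea from the theory of $p$-universal spaces of Mimura--Toda \cite{MT}. This realizes both $2^a \phi$ and $3^b \phi$ for some $a$ and $b$, and hence $\phi$. The classes in degree one are realized using a unit that appears in \cite{LMN}.

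The restrictions on $\pi_1$ come from a statement about determinants of elements of $K_1(\ZZ\Gamma)$ in integral representations. We reduce it to finite groups using the Farrell--Jones conjecture for $\GL_d(\ZZ)$, proved by Bartels--L\"uck--Reich--R\"uping \cite{BLRR}, and then apply theorems of Wall \cite{Wal}.

\subsection*{Two sheets do not suffice}

In the appendix, we prove that the values of the defect in mod $2$ cohomology of degree at least $2$ square to zero whenever $g$ is a double covering, $g$ is an oriented circle bundle, or $Y$ is simply connected and finitely dominated. Hence none of these can be required in Theorem~\ref{intro:main}(b), already for $B = \CC P^2$. We also show that the finiteness assumption on $B$ cannot be dropped.

\subsection*{Notation and conventions}

As in \cite{NS}, an \emph{anima} is an object of the $\infty$-category of spaces; it is compact precisely when it is finitely dominated. Equations between maps of spectra are understood up to homotopy. A map of animas and the induced map of suspension spectra have the same name. We write $\LL E$ for the free loop space of $E$, and we write $K_1$ of a ring multiplicatively.

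\section{The transfer of composites with coverings}

In this section, we explain how to produce defects from families of modules.

For an anima $E$, let $\Perf(E)$ be the $\infty$-category of compact objects among functors from $E$ to spectra, and let $A(E)$ be its $K$-theory. A point $x \in E$ yields a \emph{free} object $x_!\SS$. An object is \emph{finite} if it lies in the stable subcategory generated by the free ones. For $E$ pointed and connected, $\Perf(E)$ consists of the perfect $\SS[\Omega E]$-modules. Any map $y$ of animas induces a left Kan extension $y_!$ on $\Perf$, and a map $p$ with compact fibers also induces a restriction $p^*$. These satisfy base change for pullback squares.

A \emph{family} over $B$ is a functor $M \colon B \to \Perf(E)$. It has a class $[M] \colon \SS[B] \to A(E)$, and we have $[M \oplus M'] = [M] + [M']$ and $[\Sigma M] = -[M]$. The class of the family $x \mapsto x_!\SS$ is the unit $\iota \colon \SS[E] \to A(E)$. It has the left inverse
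\[ \tau \colon A(E) \longrightarrow \THH(\Perf(E)) \simeq \SS[\LL E] \xrightarrow{\ \ev\ } \SS[E], \]
where the first map is the Dennis trace. Both $\iota$ and $\tau$ are natural in $E$ (see \cite[\S4]{CCRY} for the middle equivalence). We set $\chi(M) := \tau \circ [M]$.

By \cite[Corollary~1.3]{LM}, we have $f^! = \tau f^* \iota$ for any map $f$ with compact fibers. Therefore
\begin{equation} \label{eq:defect}
\delta(f,g) = \tau \circ g^* \circ (1 - \iota\tau) \circ f^* \circ \iota.
\end{equation}

\begin{observation} \label{obs:degree_one}
Let $E$ be connected with fundamental group $\Gamma$. Then $\pi_1 A(E) \cong K_1(\ZZ\Gamma)$ and $\pi_1\SS[E] \cong \{\pm1\} \times \Gamma^\ab$, and $\iota$ is the inclusion of the trivial units. The map $\tau$ is the composite
\[ K_1(\ZZ\Gamma) \xrightarrow{\ \det\ } \ZZ[\Gamma^\ab]^\times \longrightarrow (\ZZ[\Gamma^\ab]/I^2)^\times \cong \{\pm1\} \times \Gamma^\ab, \]
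where $I$ is the augmentation ideal. This is \cite[Lemma~2.3]{LMN}, rewritten using $\det(1+U) \equiv 1 + \operatorname{tr} U \bmod I^2$ for matrices $U$ over $I$. A unit $\sum n_\gamma \gamma \in \ZZ[\Gamma^\ab]$ of augmentation $1$ is sent to $(1, \prod \gamma^{n_\gamma})$.
\end{observation}

\begin{observation} \label{obs:local}
Let $\ell$ be a prime. Using spectra on which $\ell$ is invertible, we obtain an $\infty$-category $\Perf_\ell(E)$ whose $\THH$ is $\ell^{-1}\SS[\LL E]$. Hence a family $N \colon B \to \Perf_\ell(E)$ has an invariant $\chi(N) \colon \SS[B] \to \ell^{-1}\SS[E]$, and $\chi(\ell^{-1}M)$ is the localization of $\chi(M)$.

Let $E$ be connected and $P \in \Perf_\ell(E)$. By naturality along $E \to *$, the element $\chi(P)$ of $\pi_0(\ell^{-1}\SS[E]) = \ZZ[1/\ell]$ is the Euler characteristic of the rational homology of $\operatorname{colim}_E P$. Given a map $\psi \colon B \to W$, let $P_\psi \colon B \to \Perf_\ell(E \times W)$ send $b$ to the left Kan extension of $P$ along $E \times \{\psi(b)\} \to E \times W$. By naturality along this family of inclusions, we have $\chi(P_\psi) = \chi(P) \otimes \psi$.
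\end{observation}

The passage from families to fibrations uses retractive spaces, as in \cite{Rap}.

\begin{proposition} \label{prop:fibration}
Let $B$ be a compact anima, $E$ a connected anima, and $p \colon \widetilde E \to E$ a finite covering. Let $M \colon B \to \Perf(E)$ be a family of finite objects with $\chi(M) = 0$. Then there exist a map $f \colon Y \to B$ with finite connected fibers and a map $y \colon Y \to E$ such that
\[ f^! = 0 \qquad\text{and}\qquad \tilde y \circ (f \circ g)^! = \chi(p^*M), \]
where $g$ and $\tilde y$ are the projections of $X := Y \times_E \widetilde E$ to $Y$ and $\widetilde E$.
\end{proposition}

\begin{proof}
Write $E$ as a filtered colimit of finite connected pointed complexes. Suspension spectra and the $\infty$-categories of finite objects commute with this colimit. Since $B$ is compact, both $M$ and the equation $\chi(M) = 0$ descend to some stage. By base change, we may thus assume that $E$ is finite. The constant functor $\SS_E$ is then a finite object.

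The finite objects of $\Perf(E)$ form the Spanier--Whitehead category of finite retractive spaces over $E$, which is a sequential colimit along the suspension functor. By compactness of $B$, there are hence an even integer $n$ and a family $b \mapsto Y_b$ of finite retractive spaces whose reduced fiberwise suspension spectrum is $\Sigma^n(M \oplus \Sigma\SS_E)$. After increasing $n$, the retractions $y_b \colon Y_b \to E$ are as highly connected as we like. They assemble into maps $f \colon Y \to B$ and $y \colon Y \to E$. The sections of the $y_b$ provide equivalences
\[ y_! f^* (b_!\SS) \simeq (y_b)_! \SS_{Y_b} \simeq \SS_E \oplus \Sigma^n(M_b \oplus \Sigma\SS_E) \]
that are natural in $b$. Thus $y_! f^* \iota = [M]$, and so $y \circ f^! = \chi(M) = 0$ and
\[ \tilde y \circ (f \circ g)^! = \tau\, \tilde y_!\, g^* f^* \iota = \tau\, p^* y_! f^* \iota = \chi(p^*M). \]

By definition, $f^!$ is the colimit over $B$ of a section of the parametrized spectrum $b \mapsto \SS[Y_b]$. The image of this section in the constant parametrized spectrum $\SS[E]$ is adjoint to $y \circ f^! = 0$. Hence it lifts to a section of $b \mapsto \operatorname{fib}(\SS[Y_b] \to \SS[E])$. Since $B$ is a retract of a finite complex, every such section is null once $n$ is large enough.
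\end{proof}

\section{The defect in degree one}

In this section, we prove that every defect is admissible. We call an element of $K_1(\ZZ\Gamma)$, or more generally of $\pi_1A(E)$, \emph{normalized} if it lies in the kernel of $\tau$. The map $u \mapsto u \cdot \iota\tau(u)^{-1}$ is a projection onto the normalized elements, natural in $\Gamma$.

A finite-dimensional complex representation $\rho$ of $\Gamma$ defines a homomorphism
\[ \Det_\rho \colon K_1(\ZZ\Gamma) \longrightarrow \CC^\times, \qquad [U] \longmapsto \det \rho(U), \]
which factors through $K_1(\QQ\Gamma)$. For a finite group, this extends multiplicatively to virtual characters. The values are then algebraic units, and depend Galois-equivariantly on the character. If $\lambda$ is a maximal ideal of the ring of algebraic integers, with residue characteristic $r$, then the reduction of $\Det_\rho$ modulo $\lambda$ is the product of the determinants on the composition factors of the reduction of $\rho$. It therefore depends only on the Brauer character, i.e.\ on the character values at elements of order prime to $r$. We refer to \cite[Part~III]{Ser} for modular representation theory.

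\begin{lemma}[Wall] \label{lemma:Wall}
Let $Q$ be a finite group, $\xi$ a virtual character of $Q$, and $w \in K_1(\ZZ Q)$ normalized. Then $\Det_\xi(w)$ is real. It equals $1$ if $w$ is torsion, or if all characters of $Q$ take values in $\QQ(i)$.
\end{lemma}

\begin{proof}
The common kernel of all $\Det_\xi$ is the finite group $SK_1(\ZZ Q)$, on which $\tau$ vanishes by Observation~\ref{obs:degree_one}. Wall proved that the torsion subgroup of $K_1(\ZZ Q)$ is $\{\pm1\} \times Q^\ab \times SK_1(\ZZ Q)$, and that the involution $w \mapsto \bar w$ induced by $q \mapsto q^{-1}$ is the identity modulo torsion; see \cite{Wal} or \cite[Theorem~7.4 and Corollary~7.5]{Oli}. So normalized torsion elements lie in $SK_1(\ZZ Q)$. This applies to $w \bar w^{-1}$, and using unitary representations we obtain $\Det_\xi(w) = \Det_\xi(\bar w) = \overline{\Det_\xi(w)}$. Lastly, if all characters take values in $\QQ(i)$, then every $\Det_\xi(w)$ is a unit of $\ZZ[i]$. In that case $w^4 \in SK_1(\ZZ Q)$, and so $w$ is torsion.
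\end{proof}

\begin{lemma} \label{lemma:FJ}
Let $\Gamma$ be a subgroup of $\GL_d(\ZZ)$ and $u \in K_1(\ZZ\Gamma)$ normalized. Then there exist an integer $n \ge 1$, finitely many finite cyclic subgroups $C_j \subseteq \Gamma$, and elements $u_j \in K_1(\ZZ C_j)$ such that $u^n$ and $\prod_j u_j$ have the same image in $K_1(\QQ\Gamma)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ satisfies the $K$-theoretic Farrell--Jones conjecture by \cite[General Theorem]{BLRR}. For $\Lambda \in \{\ZZ,\QQ\}$, L\"uck's equivariant Chern character thus yields an isomorphism
\[ \bigoplus_{(C)} \bigoplus_{s+t=1} H_s(\B Z_\Gamma C;\QQ) \otimes_{\QQ[N_\Gamma C/Z_\Gamma C]} \Theta_C \bigl(K_t(\Lambda C) \otimes \QQ\bigr) \xrightarrow{\ \cong\ } K_1(\Lambda\Gamma) \otimes \QQ \]
that is compatible with $\ZZ \to \QQ$; see \cite[Theorem~8.5]{LR05}, and \cite[\S7]{LR06} for the naturality. Here $C$ runs over the conjugacy classes of finite cyclic subgroups, $Z_\Gamma C$ and $N_\Gamma C$ are the centralizer and the normalizer, and $\Theta_C$ projects onto a complement of the classes induced from proper subgroups.

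Take $\Lambda = \ZZ$. The summands with $t = 1$ are induced from the groups $K_1(\ZZ C)$. For $t = 0$ only the trivial subgroup contributes, since $\widetilde K_0(\ZZ C)$ is finite, and it contributes $\Gamma^\ab \otimes \QQ$. The summands with $t < 0$ map to zero in $K_1(\QQ\Gamma) \otimes \QQ$, since $\QQ C$ has no negative $K$-groups.

Hence $u^n = \gamma \prod_j u_j$ in $K_1(\QQ\Gamma)$ for some $n$, some $u_j$, and a trivial unit $\gamma$. By changing $\gamma$, we can arrange that the $u_j$ are normalized. By Observation~\ref{obs:degree_one}, the value of $\tau$ depends only on the image in $K_1(\QQ\Gamma)$. Applying $\tau$ thus shows that the class of $\gamma$ is trivial.
\end{proof}

\begin{proposition} \label{prop:det}
Let $\Gamma$ be a group, $u \in K_1(\ZZ\Gamma)$ normalized, $L \subset \CC$ a number field, and $\rho \colon \Gamma \to \GL_N(L)$ a representation that preserves an $\mathcal O_L$-lattice. Then $\Det_\rho(u)$ is real. It equals $1$ if $u$ is torsion, or if $L = \QQ(i)$.
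\end{proposition}

\begin{proof}
Replacing $\Gamma$ by its image, we may assume that it acts faithfully on the lattice. Choose $n$, $C_j$, and $u_j$ as in Lemma~\ref{lemma:FJ}. Choose a prime $\ell \equiv 5 \bmod 8$ that divides neither $n$ nor any $|C_j|$, and a maximal ideal $\lambda$ over $\ell$ of the ring of algebraic integers. Reducing the lattice gives a homomorphism
\[ \pi \colon \Gamma \longrightarrow Q := \GL_N\bigl(\mathcal O_L/(\lambda \cap \mathcal O_L)\bigr). \]
The element $w := \pi_*(u)$ is normalized, and every virtual character $\xi$ of $Q$ satisfies
\begin{equation} \label{eq:power}
\Det_\xi(w)^n = \prod_j \Det_{\xi \circ \pi|_{C_j}}(u_j).
\end{equation}

Since the decomposition map is surjective \cite[\S16.1]{Ser}, some virtual character $\psi$ of $Q$ extends the Brauer character of the tautological representation. Then $\Det_\psi(w) \equiv \Det_\rho(u) \bmod \lambda$. On each $C_j$, the function $\psi \circ \pi$ is the character of $\rho$, so that $\Det_\psi(w)^n = \Det_\rho(u)^n$. Reduction modulo $\lambda$ is injective on $n$-th roots of unity, and therefore
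\[ \Det_\rho(u) = \Det_\psi(w). \]
By Lemma~\ref{lemma:Wall}, this number is real, and it equals $1$ if $u$ is torsion.

Now let $L = \QQ(i)$, so that $Q = \GL_N(\FF_\ell)$. Let $\xi$ be a virtual character of $Q$ that takes values in $\QQ(i)$ on every $\pi(C_j)$, such as $\psi$. Then the right-hand side of \eqref{eq:power} is a unit of $\ZZ[i]$. Thus $\Det_\xi(w)$ is a root of unity, and being real it is $\pm1$. For an odd prime $r$, let $\xi'(q)$ be the value of $\xi$ at the prime-to-$r$ part of $q$. Taking this part is a homomorphism on every nilpotent subgroup, so $\xi'$ is a virtual character by Brauer's characterization of characters. It again takes values in $\QQ(i)$ on every $\pi(C_j)$. The signs $\Det_\xi(w)$ and $\Det_{\xi'}(w)$ are congruent modulo a prime over $r$, and hence equal. Applying this for all odd primes dividing $|Q|$ in turn, we find
\[ \Det_\psi(w) = \Det_{\psi_2}(w) \in \{\pm1\}, \]
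where $\psi_2(q)$ is the value of $\psi$ at the $2$-part of $q$.

We next claim that all characters of a Sylow $2$-subgroup $S \subseteq Q$ take values in $\QQ(i)$. As $\ell \equiv 5 \bmod 8$, the $2$-adic valuation of $\ell^k - 1$ exceeds that of $k$ by $2$. Hence the group $\mu_4 \wr \Sym_N$ of monomial matrices has odd index in $Q$, and $S$ is a product of iterated wreath products $\mu_4 \wr \Sym_2 \wr \dots \wr \Sym_2$. An irreducible representation of $G \wr \Sym_2$ is either induced from $G \times G$, or of the form $V \otimes V$ with $\Sym_2$ acting by plus or minus the swap. The claim follows by induction.

By Solomon's induction theorem \cite[Theorem~8.10]{Isa}, there is an equation of characters $m = \sum_D a_D \Ind_D^Q(1)$ in which $m$ is odd, the $a_D$ are integers, and each subgroup $D$ is a semidirect product $C \rtimes S_D$ of a cyclic group of odd order and a $2$-group. We have
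\[ \Det_\xi(\Ind_D^Q \Res_D^Q w) = \Det_{\xi \cdot \Ind_D^Q(1)}(w) \]
for all $\xi$. So, modulo $SK_1(\ZZ Q)$, the element $w^m$ is a product of elements induced from certain $w_D \in K_1(\ZZ D)$. Projecting onto normalized elements, we may assume that the $w_D$ are normalized.

Let $s_D \colon D \to S$ be the projection to $S_D$ followed by a conjugation into $S$. The $2$-part of $q \in D$ is conjugate to $s_D(q)$, and so $\psi_2|_D = \psi|_S \circ s_D$. Lemma~\ref{lemma:Wall}, applied to $S$, gives
\[ \Det_{\psi_2}(w)^m = \prod_D \Det_{\psi|_S}\bigl((s_D)_* w_D\bigr) = 1. \]
Since $m$ is odd, we conclude that $\Det_{\psi_2}(w) = 1$.
\end{proof}

\begin{proposition} \label{prop:admissible}
Let $g \colon X \to Y$ and $f \colon Y \to B$ be maps of animas with compact fibers. Then $\delta(f,g)$ is admissible.
\end{proposition}

\begin{proof}
The defect vanishes on $\pi_0$ by \cite{KMR}. By \eqref{eq:defect}, it remains to prove the following for every normalized $u \in \pi_1A(Y)$: the element $\tau g^*(u)$ of $\pi_1\SS[X]$ is divisible by $4$ and killed by $2$, and it is trivial if $u$ is torsion.

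The class $u$ comes from a normalized class on a finite subcomplex of $Y$, which can be taken to be torsion if $u$ is. By base change, we may thus assume that $Y$ is finite, and hence that $X$ is compact. Treating the components separately, we may also assume that both are connected. Write $\Gamma := \pi_1(Y)$ and $V := H_1(X;\ZZ)$; the latter is finitely generated. Let $v \in \ZZ[V]^\times$ be the determinant of $g^*(u)$, so that $\tau g^*(u)$ is the reduction of $v$ modulo $I^2$.

Let $\theta$ be a homomorphism from $V$ to the roots of unity of a number field $L \subset \CC$. Chains with coefficients in the local system $L_\theta$ define an exact functor from $\Perf(X)$ to perfect complexes over $L$, which sends $g^*(u)$ to $\theta(v) \in K_1(L) = L^\times$. Its composite with $g^*$ sends the free object at $y \in Y$ to $C_*(X_y;L_\theta)$, where $X_y$ is the fiber of $g$. Let $\rho_k$ be the resulting representation of $\Gamma$ on $H_k(X_y;L_\theta)$. It preserves a lattice, namely the image of the homology with coefficients in $(\mathcal O_L)_\theta$.

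Now represent $u$ by an automorphism of a sum of free objects. The $K_1$-class of an automorphism of a perfect complex over a field is the alternating product of its determinants on homology. Hence
\[ \theta(v) = \prod_k \Det_{\rho_k}(u)^{(-1)^k}. \]

The characters of finite order separate the elements of $\ZZ[V]$, so Proposition~\ref{prop:det} has three consequences. First, $v = 1$ if $u$ is torsion. Second, $v = \bar v$; as the involution acts on $\{\pm1\} \times V$ by inversion, $\tau g^*(u)$ is killed by $2$. Third, every homomorphism $V \to \ZZ/4$ sends $v$ to $1 \in \ZZ[\ZZ/4]$. Thus $\tau g^*(u)$ has trivial sign, and its component in $V$ is killed by every homomorphism to $\ZZ/4$. That component therefore lies in $4V$.
\end{proof}

\section{The universal counterexample}

In this section, we realize all admissible classes. Given a $0$-connected spectrum $R$, we write $W := \Omega^\infty R$ and consider the three-sheeted covering
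\[ p \colon \B\Sym_2 \times W \longrightarrow E := \B\Sym_3 \times W. \]
Let $\varepsilon \colon \SS[\B\Sym_2 \times W] \to \SS[W] \to R$ be the projection followed by the counit, and let $F \in \Perf(E)$ be the free object at the basepoint.

\begin{definition}
A map $\phi \colon \SS[B] \to R$ is \emph{realizable} if there is a family $M \colon B \to \Perf(E)$ of finite objects such that $\chi(M) = 0$ and $\varepsilon \circ \chi(p^*M) = \phi$.
\end{definition}

Taking sums and suspensions of families shows that the realizable maps form a subgroup of $R^0(B)$. They are preserved by pullback along maps of animas $B' \to B$. By base change, they are also preserved by composition with maps $R \to R'$ of $0$-connected spectra.

We will use the idempotents $e_\ell \in \ZZ[1/\ell][\Sym_3]$ given by
\[ e_2 := \tfrac12\bigl(1 - (12)\bigr) \qquad\text{and}\qquad e_3 := \tfrac13\bigl(1 + (12)\bigr)\bigl(1 - (13)\bigr), \]
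the second of which is a normalized Young symmetrizer. Both have augmentation $0$. Both act with trace $1$, and hence with rank $1$, on the permutation representation $\QQ^3$. The next lemma will allow us to remove their denominators.

\begin{lemma} \label{lemma:power}
Let $W$ be a connected loop space with finitely generated homotopy groups, $\ell$ a prime, and $[\ell] \colon W \to W$ the $\ell$-th power map. Let $\Pi$ be an abelian group all of whose elements have $\ell$-power order, and $n \ge 1$. Then each class in $H^n(W;\Pi)$ is killed by an iterate of $[\ell]^*$.
\end{lemma}

\begin{proof}
The mapping telescope of $[\ell]$ is a simple space with uniquely $\ell$-divisible homotopy groups, so its reduced mod $\ell$ homology vanishes. Hence $[\ell]$ acts nilpotently on the finite-dimensional vector space $H_n(W;\FF_\ell)$. This proves the claim for $\Pi = \FF_\ell$, and long exact sequences extend it to finite $\Pi$. The general case follows since $W$ is of finite type, so that $H^n(W;-)$ preserves filtered colimits.
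\end{proof}

\begin{proposition} \label{prop:high}
Let $B$ be a finite complex and $R$ a $1$-connected spectrum with finitely generated homotopy groups. Then every map $\phi \colon \SS[B] \to R$ is realizable.
\end{proposition}

\begin{proof}
Since the realizable maps form a group, it is enough to realize $\ell^k\phi$ for some $k$, for each $\ell \in \{2,3\}$.

The idempotent $e_\ell$ splits the free object of $\Perf_\ell(\B\Sym_3)$ as $P \oplus P'$, where $P$ is its image. By Observation~\ref{obs:local} and the ranks recorded above, we have
\begin{equation} \label{eq:ranks}
\chi(P) = 0 \qquad\text{and}\qquad \chi(P|_{\B\Sym_2}) = 1.
\end{equation}
In the notation of that observation, consider the family
\[ N := P_{\mathrm{id}} \oplus P'_0 \colon W \longrightarrow \Perf_\ell(E), \]
where $0$ denotes the constant map at the basepoint of $W$. Its value at the basepoint is $\ell^{-1}F$. Let $Z$ and $Z'$ be the universal covers of $\B\aut(F)$ and $\B\aut(\ell^{-1}F)$. As $W$ is simply connected, $N$ is classified by a map $\nu \colon W \to Z'$.

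For $n \ge 2$ we have $\pi_n(Z) \cong \pi_{n-1}\SS[\Omega E]$, and the map $Z \to Z'$ inverts $\ell$ on these groups. Hence its fiber is connected, and its homotopy groups $\Pi_n$ are abelian and consist of elements of $\ell$-power order. Since $Z$ and $Z'$ are simply connected, there is a Moore--Postnikov tower
\[ Z \longrightarrow \cdots \longrightarrow Z_2 \longrightarrow Z_1 \longrightarrow Z_0 = Z' \]
in which $Z_n \to Z_{n-1}$ is a principal $K(\Pi_n,n)$-fibration. The obstruction to lifting a map $W \to Z_{n-1}$ to $Z_n$ lies in $H^{n+1}(W;\Pi_n)$. By Lemma~\ref{lemma:power}, it vanishes after precomposition with an iterate of $[\ell]$. By induction, there is thus for every $n$ an integer $a$ such that $\nu \circ [\ell]^a$ lifts to $Z_n$.

Take $n \ge \dim B$, and let $\psi \colon B \to W$ be adjoint to $\ell^a\phi$. Then $\nu \circ \psi$ lifts to $Z_n$, and hence to $Z$. This lift classifies a family $M' \colon B \to \Perf(E)$ of free objects with $\ell^{-1}M' \simeq P_\psi \oplus P'_0$. For $M := M' \oplus \Sigma F$, we obtain
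\[ [\ell^{-1}M] = [P_\psi] - [P_0]. \]
By Observation~\ref{obs:local} and \eqref{eq:ranks}, the equations
\[ \chi(M) = 0 \qquad\text{and}\qquad \varepsilon \circ \chi(p^*M) = \ell^a\phi \]
hold after inverting $\ell$ in the targets. Since $\SS[B]$ is compact, they hold integrally after multiplication by some $\ell^b$. Hence the sum of $\ell^b$ copies of $M$ realizes $\ell^{a+b}\phi$.
\end{proof}

It remains to treat degree one. Let
\[ \kappa \colon \SS[S^1] \longrightarrow \Sigma\SS \longrightarrow \Sigma\SS/8 \]
be the projection followed by four times the inclusion of the bottom cell.

\begin{lemma} \label{lemma:circle}
The map $\kappa$ is realizable.
\end{lemma}

\begin{proof}
For $R = \Sigma\SS/8$ we have $\pi_1(E) = \Sym_3 \times C_8$. Let $t$ generate $C_8$, and consider the element
\[ v := 1 - 3(1 - t^4)(3 + 2t + 2t^{-1}) = -8 + 9t^4 - 6(t - t^3 - t^5 + t^7) \]
of $\ZZ[C_8]$, which occurs as a determinant in \cite[Proof of Theorem~2.5]{LMN}. A character of $C_8$ sends $v$ to $1$ if it is trivial on $t^4$, and to $-17 \pm 12\sqrt2$ otherwise. Since $17^2 - 2 \cdot 12^2 = 1$, the element $v$ is a unit, whose inverse is obtained by replacing $t$ with $-t$. By Observation~\ref{obs:degree_one}, we have $\tau(v) = (1,t^{36}) = (1,t^4)$.

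Both $v - 1$ and $v^{-1} - 1$ are divisible by $3$. Hence
\[ u := 1 + (v-1)e_3 \]
is a unit of $\ZZ[\Sym_3 \times C_8]$, with inverse $1 + (v^{-1}-1)e_3$. Let $M'$ be the family over $S^1$ with value $F$ and monodromy $u$, and set $M := M' \oplus \Sigma F$. Then $[M]$ is zero on the basepoint and is given by $u \in \pi_1A(E)$ on the $1$-cell.

Abelianization sends $e_3$ to $0$ and $u$ to $1$, so $\chi(M) = 0$. Restricting along $p$ and projecting to $W$ sends $u$ to its action on the permutation module $\ZZ[C_8]^3$. This has determinant $v$, since $e_3$ acts with rank $1$. As $\tau(v) = (1,t^4)$, we conclude that $\varepsilon \circ \chi(p^*M) = \kappa$.
\end{proof}

We can now assemble the universal example.

\begin{theorem} \label{thm:main}
Let $B$ be a compact anima. Then there exist a map $f \colon Y \to B$ with finite connected fibers and $f^! = 0$, and a three-sheeted covering $g \colon X \to Y$, such that a map of spectra $\phi \colon \SS[B] \to R$ factors through $(f \circ g)^!$ if and only if it is admissible.
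\end{theorem}

\begin{proof}
We first construct a realizable map $\upsilon \colon \SS[B] \to U$ through which all admissible maps factor. Suppose that $B$ is a finite complex, with $1$-skeleton $B^{(1)}$. Choose maps $t_1,\dots,t_r \colon B \to S^1$ that represent a basis of $H^1(B;\ZZ)$, and set
\[ \upsilon := (q, \kappa t_1, \dots, \kappa t_r) \colon \SS[B] \longrightarrow U := \Sigma^\infty(B/B^{(1)}) \oplus (\Sigma\SS/8)^{\oplus r}, \]
where $q$ is the collapse map. It is realizable by Proposition~\ref{prop:high} and Lemma~\ref{lemma:circle}.

Let $\phi$ be admissible. The groups $\pi_1\SS[B]$ and $H_1(B;\ZZ)$ agree modulo torsion, so there are elements $b_j \in \pi_1\SS[B]$ that form, modulo torsion, the basis dual to the $t_j$. Write $\phi(b_j) = 4z_j$ with $8z_j = 0$, and extend $z_j$ to a map $\bar z_j \colon \Sigma\SS/8 \to R$. Then $\phi - \sum_j \bar z_j \kappa t_j$ vanishes on $\pi_0$ and $\pi_1$. It is thus null on $\SS[B^{(1)}]$, which is a sum of spheres of dimensions $0$ and $1$, and so it factors through $q$. Hence $\phi$ factors through $\upsilon$.

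In general, $B$ is a retract of a finite complex $B'$, and we take the restriction to $B$ of the map just constructed for $B'$. This has the required property, since admissible maps remain admissible when pulled back along the retraction.

Now apply Proposition~\ref{prop:fibration} to a family that realizes $\upsilon$. We obtain $f$ and $g$ with $f^! = 0$ and $\upsilon = \varepsilon \circ \tilde y \circ (f \circ g)^!$, so that every admissible map factors through $(f \circ g)^!$. The converse holds since $(f \circ g)^! = \delta(f,g)$ is admissible by Proposition~\ref{prop:admissible}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Every map from $\SS[B]$ to a $1$-connected spectrum is admissible. Applied to the projection $\SS[B] \to \Sigma^\infty B$, this proves (a). Applied to Eilenberg--MacLane spectra, it proves the surjectivity in (b). The rest of (b) follows since an admissible rational class of degree $0$ or $1$ is zero.

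If $B$ is acyclic, then $\SS[B] \simeq \SS$ and all admissible maps are null. Conversely, suppose that all defects over $B$ are null, so that all admissible maps are. Then $H^n(B;\Pi) = 0$ for all $n \ge 2$ and all $\Pi$. Hence $H_n(B;\ZZ) = 0$ for $n \ge 2$, and $H_1(B;\ZZ)$ is free. If the latter were non-zero, a surjection onto $4\ZZ/8\ZZ$ would define a non-zero admissible class in $H^1(B;\ZZ/8)$. This proves (c).
\end{proof}

\appendix

\section{Double coverings and circle bundles}

In this appendix, we show that Theorem~\ref{thm:main} fails if the number of sheets is lowered to two, if $g$ is required to be an oriented circle bundle, or if $B$ is not compact.

We use a consequence of the description of $\mathrm{TC}(\SS[\Omega E])$ due to B\"okstedt--Hsiang--Madsen \cite[\S5]{BHM} (also see \cite[\S IV.3]{NiS}). Let $E$ be connected, and let $\varphi \colon \LL E \to \LL E$ be the map that traverses each loop twice. Then, after $2$-completion, the composite of the Dennis trace $A(E) \to \SS[\LL E]$ with $1 - \varphi$ factors through the circle transfer $\Sigma\SS[\LL E_{hS^1}] \to \SS[\LL E]$.

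\begin{proposition} \label{prop:square}
Let $g \colon X \to Y$ and $f \colon Y \to B$ be maps of animas with compact fibers. Assume that $g$ is a double covering, that $g$ is an oriented $S^1$-bundle, or that $Y$ is compact and simply connected. Then $(\delta(f,g)^*x)^2 = 0$ for all $x \in H^n(X;\FF_2)$ with $n \ge 2$.
\end{proposition}

\begin{proof}
In each case there is a connected anima $E$, with finitely generated homotopy groups and with $\pi_1(E)$ a finite $2$-group, such that $g$ and $x$ are pulled back along some $y \colon Y \to E$ from a map $p \colon \widetilde E \to E$ with compact fibers and a class $\bar x \in H^n(\widetilde E;\FF_2)$. In the third case we take $E = Y$. In the other two, $g$ is a principal $G$-bundle for $G = \Sym_2$ or $G = S^1$. We then take $\widetilde E = \operatorname{Map}(G,K(\FF_2,n))$ and $E = \widetilde E_{hG}$, with $\bar x$ given by evaluation at the identity.

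Let $T \colon \SS[B] \to \SS[\LL E]$ be the Dennis trace of $(1 - \iota\tau)y_!f^*\iota$, so that $\ev \circ T = 0$. By \eqref{eq:defect} and base change, we have $\delta(f,g)^*x = T^*\omega$ for $\omega := \THH(p^*)^*\ev^*\bar x$. Subtracting a class in the image of $\ev^*$, we may assume that $\omega$ vanishes on the constant loops.

The operation $\mathrm{Sq}^n$ is zero on $H^n(\Sigma\SS[\LL E_{hS^1}];\FF_2) \cong H^{n-1}(\LL E_{hS^1};\FF_2)$ by instability. The factorization recalled above thus shows that $\mathrm{Sq}^n T^* = \mathrm{Sq}^n T^*\varphi^*$ on $H^n(\LL E;\FF_2)$. It is therefore enough to prove that an iterate of $\varphi^*$ kills $\omega$.

Some iterate of $\varphi$ maps $\LL E$ into the component $\LL_0E$ of null-homotopic loops. On this component, $\varphi$ is a self-map of the fibration $\ev \colon \LL_0E \to E$ that fixes the constant loops and restricts to the squaring map of the fiber $\Omega_0E$. By Lemma~\ref{lemma:power}, it acts nilpotently on each $\widetilde H^k(\Omega_0E;\FF_2)$. By the relative Serre spectral sequence, it then acts nilpotently on $H^n(\LL_0E,E;\FF_2)$, as required.
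\end{proof}

The generator of $H^2(\CC P^2;\FF_2)$ is admissible and has non-zero square. It is hence a value of the defect for a three-sheeted covering, but not for any pair as in Proposition~\ref{prop:square}.

\begin{remark}
Let $B$ be an infinite wedge of $2$-spheres. The projection $\SS[B] \to \Sigma^\infty B$ is admissible and has infinite rank on $H_2$. On the other hand, any defect over $B$ is the colimit of a section of the parametrized spectrum $b \mapsto \SS[X_b]$, where $X_b$ is the fiber of $f \circ g$. This section is null at the basepoint $b_0$ by \cite{KMR}, so the restriction of the defect to each sphere factors through $\SS[X_{b_0}]$. As $X_{b_0}$ is compact, the defect has finite rank on $H_2$. Thus Theorem~\ref{thm:main} does not extend to this $B$.
\end{remark}

\end{document}
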